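\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\rpn}{\mathsf{rpn}}

\title{Matching bounds on regular expression length\\ for binomial languages and acyclic automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds for two problems on regular expressions for finite languages.
First, we consider the binomial language of all binary words of length $n$ with exactly $k$ ones.
For every constant $k\ge2$ its shortest expressions have length $\Theta(n\log^k n/(\log\log n)^{k-2})$, so the classical divide-and-conquer expressions are not optimal for $k\geq3$.
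For all $1\le k\le n/2$ we determine the logarithm of the ratio between the optimal length and $n$ up to a constant factor.
In particular, polynomial length is possible exactly for $k=2^{O(\sqrt{\log n})}$, and beyond this threshold the length is $k^{(1/2+o(1))\log k}$.
This settles a problem of Cseresnyes and Seiwert and refutes a conjecture of Mousavi.
Second, we show that every automaton with $m$ states for a finite language over a fixed alphabet has an equivalent expression of length $m^{(1/4+o(1))\log m}$.
The constant $1/4$ is optimal.
\end{abstract}

\section{Introduction}

A language with a small finite automaton need not have a short regular expression.
The size of this gap has been studied since the work of Ehrenfeucht and Zeiger \cite{EZ}; see \cite{GH} for a survey.
For finite languages it is quasi-polynomial, and exact orders of growth are known in few cases.

Cseresnyes and Seiwert \cite{CS} used arithmetic formula complexity to obtain lower bounds for two basic problems of this kind: describing the words with a prescribed number of ones, and converting an arbitrary automaton for a finite language.
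In both problems their bound stays below the known constructions.
In this paper we show that for the first problem both sides can be improved, while for the second their lower bound has the right leading term.
We begin with the earlier work and then state our results.

\subsection{Related work}

We write $\rpn(R)$ for the number of nodes in the syntax tree of an expression $R$, and $\rpn(L)$ for the minimum of $\rpn(R)$ over all expressions for a language $L$.
The \emph{binomial language} is
\[ B_{n,k}=\{w\in\{0,1\}^n: |w|_1=k\}, \]
where $|w|_1$ counts the ones in $w$. By symmetry it suffices to consider $k\le n/2$.

\paragraph{Divide and conquer}
Ellul, Krawetz, Shallit and Wang \cite{EKSW} cut a word in the middle and take the union over all ways to distribute its ones.
This gives expressions for $B_{n,k}$ of length $O(n\log^k n)$ for constant $k$, and of length $n^{O(\log k)}$ in general.
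They asked whether this is optimal.

\paragraph{Linear programs}
Following Chistikov, Iv\'an, Lubiw and Shallit \cite{CILS}, Mousavi \cite{M} bounds expression length from below by a linear program that assigns weights to words.
His preprint states the bound $\rpn(B_{n,k})=\Omega(n\log^k n)$ for $k\le3$ and conjectures it for every constant $k$.

\paragraph{Arithmetic formulas}
The main reduction of \cite{CS} turns an expression for $L\subseteq\{0,1\}^n$ into a monotone arithmetic formula whose set of exponent vectors is $L$.
With a theorem of Hrube\v{s} and Yehudayoff \cite{HY} it yields $\rpn(B_{n,k})\ge nk^{\Omega(\log k)}$.
Problem~2 of \cite{CS} asks whether this can be raised to $n^{\Omega(\log k)}$.
The same paper carries the log-product method of \cite{HY} over to expressions, and suggests using it with weights.

\paragraph{Conversion of automata}
A nondeterministic automaton (NFA) with $m$ states for a finite language over $\Sigma$ can be converted into an expression of length $|\Sigma|\,m^{\log m+O(1)}$ \cite{EKSW,GJ}.
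Gruber and Johannsen \cite{GJ} proved that length $m^{\Omega(\log m)}$ can be necessary.
This was improved to $m^{(\log m)/4-O(\log\log m)}$ in \cite[Cor.~7.2]{CS}, for deterministic automata (DFAs) over $\{0,1\}$.

\paragraph{Limitations}
Shpilka \cite{Sh} constructed monotone formulas of size $nk^{O(\log k)}$ whose set of exponent vectors is $B_{n,k}$.
So the arithmetic reduction cannot give more than $nk^{O(\log k)}$, which is linear in $n$ for constant $k$.
A better bound has to use the order of the letters.

\paragraph{Our contribution}
We prove two recurrences for the binomial language, one from above and one from below.
Both weigh the gain of jumping to a short block of the word against the cost of describing the rest of the word once per block.
They agree closely enough to determine the growth of $\rpn(B_{n,k})$.
For the conversion problem we give a new construction.

\section{Results}\label{sec:results}

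\paragraph{Constantly many ones}
For constant $k$ we obtain the optimal length up to a constant factor.

\begin{result}[Theorem~\ref{thm:const}]\label{res:const}
For every constant $k\ge2$,
\[ \rpn(B_{n,k})=\Theta\!\left(\frac{n\log^k n}{(\log\log n)^{k-2}}\right). \]
\end{result}

Hence the expressions of \cite{EKSW} are asymptotically optimal only for $k\le2$, and Mousavi's conjecture fails for every $k\geq 3$.
The case $k=3$ also contradicts the lower bound stated in \cite{M} and quoted in \cite{CS}.
Example~\ref{ex:three} gives the short construction for this case separately.

\paragraph{Any number of ones}
Throughout the paper let $\ell=\log n$ and $\kappa=\log k$. For $\ell\ge16$ define
\[
\Lambda(n,k)=
\begin{cases}
k\log(2\ell/k^2) & \text{if } 1\le k\le\sqrt\ell,\\[2pt]
\sqrt{\ell\log(2k^2/\ell)} & \text{if } \sqrt\ell<k\le\ell,\\[2pt]
\kappa\sqrt{\ell/\log(2\ell/\kappa^2)} & \text{if } \ell<k\le2^{\sqrt\ell},\\[2pt]
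\kappa^2 & \text{if } k>2^{\sqrt\ell}.
\end{cases}
\]

\begin{result}[Theorem~\ref{thm:all}]\label{res:all}
For all large $n$ and all $1\le k\le n/2$, with absolute implied constants,
\[ \rpn(B_{n,k})=n\cdot2^{\Theta(\Lambda(n,k))}. \]
\end{result}

In the first three ranges $\Lambda=O(\log n)$.
So $B_{n,k}$ has expressions of polynomial length if and only if $k=2^{O(\sqrt{\log n})}$, and of length $n^{1+o(1)}$ if and only if $k=2^{o(\sqrt{\log n})}$.
The bound $n^{\Omega(\log k)}$ proposed in \cite[Problem~2]{CS} is false whenever $k\to\infty$ and $k=n^{o(1)}$.
On the other hand, the lower bound $nk^{\Omega(\log k)}$ is too weak for all $k=2^{o(\sqrt{\log n})}$.
For large $k$ we also find the constant in the exponent.

\begin{result}[Theorem~\ref{thm:many}]\label{res:many}
If $k\le n/2$ and $\log k=\omega(\sqrt{\log n})$, then $\rpn(B_{n,k})=k^{(1/2+o(1))\log k}$.
\end{result}

These results carry over to the threshold language, and the last one to the Dyck language.

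\paragraph{Blow-up of conversion}
Our last result lowers the leading constant of the upper bound from $1$ to $1/4$, where it meets the lower bound of \cite{CS}.

\begin{result}[Theorem~\ref{thm:conv}]\label{res:conv}
If a finite language $L\subseteq\Sigma^*$ is accepted by an NFA with $m\geq 2$ states, then
\[ \rpn(L)\le|\Sigma|\cdot m^{(\log m)/4+O(\sqrt{\log m})}. \]
\end{result}

Table~\ref{tab} compares the old and the new bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & earlier lower bound & earlier upper bound & this paper\\ \hline
$B_{n,k}$, constant $k\ge3$ & see above & $O(n\log^kn)$ & $\Theta(n\log^kn/(\log\log n)^{k-2})$\\
$B_{n,k}$, $k=\lfloor\log n\rfloor$ & $n2^{\Omega((\log\log n)^2)}$ & $n^{O(1)}$ & $n2^{\Theta(\sqrt{\log n\log\log n})}$\\
$B_{n,k}$, $k=\lfloor2^{\sqrt{\log n}}\rfloor$ & $n^{1+\Omega(1)}$ & $n^{O(\sqrt{\log n})}$ & $n^{1+\Theta(1)}$\\
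Dyck words of length $2n$ & $n^{\Omega(\log n)}$ & $n^{\log n+O(1)}$ & $n^{(1/2+o(1))\log n}$\\
DFA, NFA $\to$ expression & $m^{(1/4-o(1))\log m}$ & $m^{\log m+O(1)}$ & $m^{(1/4+o(1))\log m}$
\end{tabular}
\caption{Expression length. The last row is the worst case for finite binary languages.}\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} introduces cuts and weightings.
In Section~\ref{sec:rec} we prove the two recurrences, and in Section~\ref{sec:app} we derive Results~\ref{res:const}--\ref{res:many}.
Section~\ref{sec:conv} treats the conversion of automata and can be read independently.
Open problems follow in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm and $\ln$ for the natural one.
A \emph{dyadic interval of depth $e$} in $[2^\ell]$ is one of its $2^e$ consecutive parts of equal length.

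\subsection{Languages and regular expressions}

Let $L(R)$ be the language of an expression $R$, and let its \emph{size} $\|R\|$ be the number of occurrences of letters in $R$.
If $\emptyset\ne L(R)\subseteq\Sigma^n$ with $n\ge1$, then stars and the symbols $\emptyset$ and $\varepsilon$ can be removed without increasing the size.
We always assume that this has been done.

Let $S(n,k)$ be the minimum size of an expression for $B_{n,k}$, with $S(n,k)=0$ if $k>n$ or $n=0$.
Then $\rpn(B_{n,k})=2S(n,k)-1$ for $n\geq1$ and $k\le n$.
For integers $\ell\geq0$ and reals $x\geq0$ we put
\[ s(\ell,k)=S(2^\ell,k)/2^\ell,\qquad s^*(\ell,x)=\max_{0\le j\le x}s(\ell,j),\qquad S^*(n,x)=\max_{0\le j\le x}S(n,j). \]

\subsection{Parses and cuts}

Let $L(R)\subseteq B_{n,k}$.
A \emph{parse} of a word $w$ is a subtree of the syntax tree that contains the root, both children of each of its concatenation nodes and one child of each of its union nodes, and whose leaves spell $w$.

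All words of a subexpression have the same length and the same number of ones, since one of them can be exchanged for another inside a word of $L(R)$.
Hence a node \emph{covers} the same interval of positions in every parse that contains it, and the number of ones before this interval is the same as well.
In particular, every leaf has a position, and we may speak of the leaves \emph{in} an interval.

Every concatenation node therefore has a \emph{cut} $(p,h)$.
Here $p$ is the last position covered by its left child, and every word parsed through the node has exactly $h$ ones among its first $p$ letters.

\subsection{Weightings and restrictions}

A weighting $\lambda:B_{n,k}\to\mathbb R_{\ge0}$ is \emph{admissible} if $\sum_{w\in L(R)}\lambda(w)\le\|R\|$ for every expression $R$ with $L(R)\subseteq B_{n,k}$.
This is a variant of the linear programs in \cite{CILS,M}.
Let $F(n,k)$ be the maximum total weight of an admissible weighting, and put $f(\ell,k)=F(2^\ell,k)/2^\ell$.
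Giving weight $n$ to a single word is admissible, so
\[ 1\le f(\ell,k)\le s(\ell,k)\qquad\text{for }0\le k\le2^\ell. \]

\begin{lem}[Restriction]\label{lem:restr}
Let $L(R)\subseteq B_{n,k}$, let $J\subseteq[n]$ be an interval, and let the words $x$ and $y$ fill the positions before and after $J$. Put $j=k-|xy|_1$.
Let $K\subseteq B_{|J|,j}$, and let $Z$ be a set of leaves such that for each $v\in K$ the word $xvy$ has a parse whose leaves in $J$ all belong to $Z$.
Then there is an expression $R'$ with $K\subseteq L(R')\subseteq B_{|J|,j}$ and $\|R'\|\le|Z|$.
In particular, $K$ has weight at most $|Z|$ under every admissible weighting of $B_{|J|,j}$.
\end{lem}
\begin{proof}
Replace a leaf outside $J$ by $\varepsilon$ if its letter agrees with $x$ or $y$ at its position, and by $\emptyset$ otherwise.
Replace the leaves in $J$ that are not in $Z$ by $\emptyset$.
The result describes all of $K$, and it describes only words $v$ with $xvy\in L(R)$.
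\end{proof}

Applying the lemma to disjoint intervals of length $n'$ gives
\begin{equation}\label{eq:mono}
S(n,k)\ge\lfloor n/n'\rfloor\,S(n',k')\qquad\text{if }0\le k-k'\le n-n' \text{ and } k\le n.
\end{equation}
So $S(n,k)$ is nondecreasing in $n$, and $s(\ell,k)$ is nondecreasing in $\ell$.

\section{Two recurrences for the binomial language}\label{sec:rec}

\subsection{The upper recurrence}

We start with the simplest case in which halving can be beaten.

\begin{ex}[Three ones]\label{ex:three}
Divide the positions into $M$ equal blocks, and take the union over the block $J$ that contains the second one.
There is at most one $1$ on either side of $J$, which leaves four cases. Thus
\[ S(n,3)\le M\big(S(n/M,3)+2S(n/M,2)+S(n/M,1)+8S^*(n,1)\big). \]
Halving gives $S(n,1)=O(n\log n)$ and $S(n,2)=O(n\log^2n)$.
If $M=\Theta(\log n)$ is kept fixed during the recursion, then each level costs $O(n\log^2n)$ in total, and there are $O(\log n/\log\log n)$ levels.
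So $S(n,3)=O(n\log^3n/\log\log n)$.
\end{ex}

In general we descend into the half that holds almost all of the ones, as in the usual balancing arguments for formulas.

\begin{thm}[Upper recurrence]\label{thm:up}
For integers $k\ge1$ and $1\le d\le\ell$ and every real $\rho\ge2$,
\[ s(\ell,k)\le\sum_{\substack{a,b\geq0\\ a+b<k/\rho}}s(\ell-d,k-a-b)+(k+1)^3\Big(d\,s^*(\ell,k-k/\rho)+2^{d+2}s^*(\ell,k/\rho)\Big). \]
\end{thm}
\begin{proof}
Let $n=2^\ell$ and $w\in B_{n,k}$.
Among the dyadic intervals of depth at most $d$ that contain more than $k-k/\rho$ ones of $w$, let $J$ have the largest depth $e$.
Let $w$ have $a$ ones in the $n_1$ positions before $J$ and $b$ ones in the $n_2$ positions after $J$. Then $a+b<k/\rho$.
If $e=d$, then
\[ w\in B_{n_1,a}\,B_{|J|,k-a-b}\,B_{n_2,b}. \]
If $e<d$, then
\[ w\in B_{n_1,a}\,B_{|J|/2,c}\,B_{|J|/2,c'}\,B_{n_2,b} \]
with $c+c'=k-a-b$ and $c,c'\le k-k/\rho$.
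So $B_{n,k}$ is the union of all these products. We use an optimal expression for each factor.

The middle factors of the first kind have total size $n\sum_{a,b}s(\ell-d,k-a-b)$.
By monotonicity, those of the second kind have total size at most $(k+1)^3\,n\,s^*(\ell,k-k/\rho)$ for each of the $d$ values of $e$.
There are at most $2^{d+1}(k+1)^3$ products, and each has two outer factors of size at most $n\,s^*(\ell,k/\rho)$.
\end{proof}

\subsection{The lower recurrence}

We now show that the trade-off in Theorem~\ref{thm:up} cannot be avoided.
Consider words with a group of ones in a short block $J$ and some further ones far to the left.
An expression must either describe $J$ anew for each number of ones on the left, or describe the left part anew for each $J$.

\begin{thm}[Lower recurrence]\label{thm:low}
For integers $d\ge2$, $q\ge1$ and $j\ge0$ with $q+2j<k\le2^{\ell-d}$,
\[ f(\ell,k)\ge f(\ell-d,k)+\min\Big\{\frac14\sum_{i=1}^qf(\ell-d,k-2j-i),\ \ 2^{d-5}f(\ell-2,j)\Big\}. \]
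\end{thm}
\begin{proof}
Let $n=2^\ell$, and divide $[n]$ into $2^d$ blocks of length $b=2^{\ell-d}$.
Let $X_1$ and $X_2$ be the second and the third quarter of $[n]$.
Take admissible weightings $\lambda_t$ of $B_{b,t}$ with total weight $F(b,t)$ for $t\le k$, and an admissible weighting $\mu$ of $B_{n/4,j}$ with total weight $M=F(n/4,j)$. Put
\[ A=\sum_{i=1}^qF(b,k-2j-i),\qquad\theta=\min\{1,\,M/(2A)\}. \]
We give weight to two kinds of words.
\begin{itemize}
\item A \emph{simple} word has some $v\in B_{b,k}$ in a block $J$, and zeros elsewhere. Its weight is $\lambda_k(v)$.
\item A \emph{mixed} word starts with $1^i$ for some $i\in[q]$. It has words $x_1,x_2\in B_{n/4,j}$ in $X_1$ and $X_2$, a word $v\in B_{b,k-2j-i}$ in a block $J$ of the last quarter, and zeros elsewhere.
Its weight is $\theta M^{-2}\mu(x_1)\mu(x_2)\lambda_{k-2j-i}(v)$.
\end{itemize}
Since $v$ always contains a one, all these words are distinct.
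Their total weight is $2^dF(b,k)+2^{d-2}\min\{A,M/2\}$, which is $n$ times the claimed bound.
It remains to show that this weighting is admissible.

Let $L(R)\subseteq B_{n,k}$, and fix one parse for every word of $L(R)$.
Call a cut $(p,h)$ \emph{proper} if $0<h<k$.
Call a leaf \emph{free} if every proper cut $(p,h)$ of one of its ancestors has $p$ in the block of the leaf.
A concatenation node is \emph{critical} if it has a proper cut with $p\ge n/4$ and no node above it has such a cut.
A leaf has at most one critical ancestor.
A critical node \emph{points to} a block if the block contains $p$ or the last position covered by the node. So it points to at most two blocks.

In the parse of a simple word with block $J$, every proper cut has $p\in J$. So its leaves in $J$ are free.
By Lemma~\ref{lem:restr}, applied to each block, the weight of the simple words in $L(R)$ is at most the number of free leaves.

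Now consider a mixed word in $L(R)$, and let $e\in J$ be the position of its last one.
In its parse, let $u$ be the lowest common ancestor of the leaves at positions $n/4$ and $e$.
The cut $(p,h)$ of $u$ satisfies $n/4\le p<e$, and so it is proper.
Every cut $(p',h')$ above $u$ has $p'<n/4$, or else $p'\ge e$ and $h'=k$.
Hence $u$ is critical, and it covers $X_1\cup X_2$. We divide the mixed words into two cases.

\emph{Case 1: $u$ does not point to $J$.}
Then $p$ lies before $J$, and $u$ covers all of $J$.
So the leaves in $J$ of the parse are descendants of $u$ and are not free.
Fix $J$, $x_1$ and $x_2$, and let $Z_i$ be the set of leaves in $J$ that are used by words of this case with parameter $i$.
The cut $(p,h)$ of the critical ancestor of such a leaf determines $i$, because $h-i$ is the number of ones that $x_1$ and $x_2$ place up to position $p$.
So the sets $Z_i$ are disjoint.
By Lemma~\ref{lem:restr}, these words have weight at most $\theta M^{-2}\mu(x_1)\mu(x_2)\sum_i|Z_i|$.
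Summing over $x_1$, $x_2$ and $J$, the weight in Case~1 is at most the number of non-free leaves in the last quarter.

\emph{Case 2: $u$ points to $J$.}
For $a\in\{1,2\}$ let $C_{J,a}$ be the set of non-free leaves in $X_a$ that have a critical ancestor pointing to $J$.
Assign the word to an index $a$ with $p\notin X_a$.
Since $X_a$ is a union of blocks, all leaves in $X_a$ of its parse belong to $C_{J,a}$.
Fix $J$, $a$, $i$, $v$ and $x_{3-a}$. By Lemma~\ref{lem:restr}, the words $x_a$ that occur have $\mu$-weight at most $|C_{J,a}|$.
Summing over $i$, $v$ and $x_{3-a}$, the words with block $J$ and index $a$ have weight at most
\[ \theta A\,|C_{J,a}|/M\le|C_{J,a}|/2. \]
A leaf belongs to at most two of the sets $C_{J,a}$.
So the weight in Case~2 is at most the number of non-free leaves in $X_1\cup X_2$.

We have charged three disjoint sets of leaves. Hence the weight of $L(R)$ is at most $\|R\|$.
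\end{proof}

\section{Bounds for the binomial language}\label{sec:app}

\subsection{Constantly many ones}

The lower recurrence needs two base cases.
Both bounds in the next lemma are stated in \cite{M}, and the first weighting is taken from there. We include proofs.

\begin{lem}\label{lem:base}
$F(n,1)\ge n\ln(en)$ and $F(n,2)=\Omega(n\log^2n)$.
\end{lem}
\begin{proof}
We show by induction on $R$ that $\|R\|\ge|L(R)|\ln(en)$ whenever $L(R)\subseteq B_{n,1}$.
Letters and unions are immediate.
In a concatenation, one factor describes $N\le n_1$ words of $B_{n_1,1}$ and the other describes $0^{n_2}$. Then
\[ \|R\|\ge N\ln(en_1)+n_2\ge N\big(\ln(en_1)+n_2/n_1\big)\ge N\ln(e(n_1+n_2)). \]

To a word whose two ones have distance $g$ we give the weight $\ln(eg)/(4g)$, which is nonincreasing in $g\geq1$.
The total weight of $B_{n,2}$ is $\sum_{g<n}(n-g)\ln(eg)/(4g)=\Omega(n\log^2n)$.
Admissibility follows again by induction.
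The only nontrivial case is a concatenation in which both factors contain a one.
Let $N$ be the number of words in the factor that has more words.
List the possible positions of the one in each factor by increasing distance from the cut.
The $i$-th position on the left and the $j$-th on the right have distance at least $g=i+j-1<2N$, and each $g$ arises from at most $g$ pairs $(i,j)$.
So the weight is at most $\frac14\sum_{g<2N}\ln(eg)\le N\ln(eN)$. By the first part this is at most $\|R\|$.
\end{proof}

\begin{thm}[Constantly many ones]\label{thm:const}
We have $\rpn(B_{n,1})=\Theta(n\log n)$, and for every constant $k\ge2$,
\[ \rpn(B_{n,k})=\Theta\big(n\log^kn/(\log\log n)^{k-2}\big). \]
\end{thm}
\begin{proof}
By monotonicity we may assume that $\ell$ is an integer.
We use induction on $k$, and the implied constants depend on $k$.

\emph{Upper bound.} Theorem~\ref{thm:up} with $\rho=2$ gives, for $\ell'\geq d$,
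\[ s(\ell',k)\le s(\ell'-d,k)+O\Big(\sum_{k/2<j<k}s(\ell',j)+2^ds^*(\ell',k/2)\Big). \]
For $k\le2$ the sum is empty, and $d=1$ yields $s(\ell,1)=O(\ell)$ and $s(\ell,2)=O(\ell^2)$.
For $k\ge3$ let $d=\lceil\frac12\log\ell\rceil$.
As $\lfloor k/2\rfloor\le k-2$, for all $\ell'\le\ell+d$ the $O$-term is
\[ O\big(\ell^{k-1}/\log^{k-3}\ell+\sqrt\ell\cdot\ell^{k-2}\big)=O\big(\ell^{k-1}/\log^{k-3}\ell\big). \]
Round $\ell$ up to a multiple of $d$ and apply the recurrence $O(\ell/\log\ell)$ times.

\emph{Lower bound.} Lemma~\ref{lem:base} covers $k\le2$.
For $k\ge3$ use Theorem~\ref{thm:low} with $q=1$, $j=0$ and $d=\lceil k\log\ell\rceil+5$.
For large $\ell$ and $\ell/2\le\ell'\le\ell$ it gives
\[ f(\ell',k)-f(\ell'-d,k)\ge\min\{\tfrac14f(\ell'-d,k-1),\,\ell^k\}=\Omega\big(\ell^{k-1}/\log^{k-3}\ell\big). \]
Adding $\Omega(\ell/\log\ell)$ of these inequalities, we get $f(\ell,k)=\Omega(\ell^k/\log^{k-2}\ell)$.
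\end{proof}

\subsection{Many ones}

For large $k$ we use the log-product method.
An expression is \emph{homogeneous} if all its words have the same length, called its degree.
It is \emph{log-product} if it is a letter, or a concatenation, in either order, of a log-product expression and a homogeneous expression of no larger degree.
By \cite[Lem.~6.1]{CS}, which adapts \cite{HY}, every homogeneous expression $R$ of positive degree is equivalent to a union of at most $\rpn(R)$ log-product expressions.

In a uniformly random word, the number of ones in an interval of length $N$ varies by only about $\sqrt N$.
We use a distribution in which it varies by almost $N$, on all scales at once.

\begin{thm}[Many ones]\label{thm:many}
Let $2\le k\le n/2$.
\begin{enumerate}
\item[\textup{(a)}] $\log(S(n,k)/n)\ge\frac12\kappa^2-O(\kappa\log(2\kappa))$.
\item[\textup{(b)}] If $\kappa\ge\sqrt\ell$, then $\log S(n,k)\le\frac12\kappa^2+O(\kappa^{4/3}\ell^{1/3})$.
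\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $m=\lfloor\kappa\rfloor$ and $N=2^m$. We may assume $m\ge3$.
For $0\le t<m$, let each dyadic interval $D\subseteq[N]$ of length $2^t$ \emph{own} those of its positions that are congruent to $t$ modulo $m$.
No position has two owners, and $D$ owns at least $\lfloor|D|/m\rfloor$ positions.
Independently for each $D$, choose $\xi_D$ uniformly among the integers from $0$ to the number of positions it owns.
Each value has probability at most $m/|D|$.
Let $w\in\{0,1\}^N$ have ones exactly on the first $\xi_D$ positions owned by each $D$.
Fix $j$ with $\Pr[|w|_1=j]\ge1/(N+1)$.

Let $B$ be log-product with $L(B)\subseteq B_{N,j}$.
Following the log-product factors from the root gives nested intervals from $[N]$ down to a single position, each at least half as long as the one before.
On each of them, all words of $L(B)$ have the same number of ones.
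Let $I_0=[N]$, and let $I_{t+1}$ be the first of these intervals of length at most $(1-1/m)|I_t|$. Then
\[ |I_t|\ge(1-1/m)^t\,2^{m-t}\ge2^{m-t-2}, \]
and so $I_0,\dots,I_{m-2}$ exist.
The set $I_t\setminus I_{t+1}$ contains an interval of length at least $|I_t|/(2m)$.
Hence it contains a dyadic interval $D_t$ of length at least $|I_t|/(8m)\geq 2^{m-t}/(32m)$.

Condition on all $\xi_D$ except $\xi_{D_0},\dots,\xi_{D_{m-3}}$.
The number of ones in $I_t\setminus I_{t+1}$ is then $\xi_{D_t}$ plus a constant.
So at most one choice of these variables gives a word of $L(B)$, and
\[ \Pr[w\in L(B)]\le\prod_{t=0}^{m-3}32m^2\,2^{t-m}=2^{-m^2/2+O(m\log m)}. \]
The decomposition into log-product expressions now yields $S(N,j)\ge2^{m^2/2-O(m\log m)}$.
Since $0\le k-j\le n-N$, the claim follows from \eqref{eq:mono}.

(b) Let $g=\lceil(\kappa^2/\ell)^{1/3}\rceil$ and $d=\lceil\kappa/g\rceil$.
We claim that for integers $\ell'\ge d$ and reals $x\ge1$,
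\begin{equation}\label{eq:phase}
S^*(2^{\ell'},x)\le(2^{d+3}x)^{g+1}\max\big\{S^*(2^{\ell'-d},x),\ S^*(2^{\ell'},x/2^g)\big\}.
\end{equation}
Divide a word with at most $x$ ones into $2^d$ equal blocks.
Number its ones, and mark each block that contains a one whose number is a multiple of $\lfloor x/2^g\rfloor+1$.
This splits the word into fewer than $2^{g+1}$ pieces, each of which is a marked block or a run of blocks with at most $x/2^g$ ones.
The boundary of a piece is described by a pair $(p,h)$ of a block boundary and the number of ones before it. There are at most $(2^d+1)(x+1)\le2^{d+2}x$ such pairs.

For pairs $\sigma,\tau$ let $Q_0(\sigma,\tau)$ be an optimal expression for the binomial language leading from $\sigma$ to $\tau$, provided that it has one of the two shapes above.
Let it be $\varepsilon$ if $\sigma=\tau$, and $\emptyset$ in all other cases.
Put $Q_{u+1}(\sigma,\tau)=\sum_\pi Q_u(\sigma,\pi)Q_u(\pi,\tau)$.
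Then $Q_{g+1}((0,0),(2^{\ell'},j))$ describes $B_{2^{\ell'},j}$ for every $j\le x$, which proves \eqref{eq:phase}.

Start with $x=k$ and with $\ell$ rounded up to a multiple of $d$.
Apply \eqref{eq:phase} until $\ell'=0$ or $x<1$, where $S^*\le2^{\ell+d}$.
The at most $\lceil\ell/d\rceil$ steps that decrease $\ell'$ contribute $O(g\kappa\ell/d)=O(\ell g^2)$ to the logarithm.
The steps that decrease $x$ contribute at most
\[ \sum_{i=0}^{\lfloor\kappa/g\rfloor}(g+1)(d+3+\kappa-ig)=\tfrac12\kappa^2+O(\kappa^2/g+g\kappa). \]
All error terms are $O(\kappa^2/g+\ell g^2)=O(\kappa^{4/3}\ell^{1/3})$.
\end{proof}

\subsection{The whole range}

We first solve the two recurrences with free parameters.

\begin{lem}\label{lem:U}
Let $k,r,d\ge1$ be integers, let $\rho\ge2$, and put $H=\log(8(r+1)d(k+1)^3)$. Then
\[ \log s(rd,k)\le k\log\Big(1+\frac{2r}k\Big)+2r\log\Big(1+\frac k{2r}\Big)+\Big(\rho H+\frac d{\log\rho}\Big)\log(\rho k)+2. \]
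\end{lem}
\begin{proof}
Put $\zeta=1+2r/k$, $A=(1-1/\zeta)^{-2}(1+1/r)$ and $\beta=\rho H+d/\log\rho$.
Let $\gamma(0)=1$ and $\gamma(j)=(\rho j)^\beta$ for $j\ge1$. It suffices to show that
\[ s(r'd,j)\le\Psi(r',j):=A^{r'}\zeta^{\,j}\gamma(j)\qquad\text{for }0\le r'\le r,\ 0\le j\le k. \]
We use induction on $r'+j$. If $r'=0$ or $j=0$, the left side is at most $1$.
Otherwise apply Theorem~\ref{thm:up}.
Since $\sum_{a,b\ge0}\zeta^{-a-b}=(1-1/\zeta)^{-2}$, its first term is at most $\frac r{r+1}\Psi(r',j)$.

For integers $j'\geq 0$ we have $\gamma(j')\le(1-1/\rho)^\beta\gamma(j)\le2^{-H}\gamma(j)$ if $j'\le j-j/\rho$, and $\gamma(j')\le\rho^{-\beta}\gamma(j)\le2^{-H-d}\gamma(j)$ if $j'\le j/\rho$.
So the other terms add up to at most $(k+1)^3(d+4)2^{-H}\Psi(r',j)\le\frac1{r+1}\Psi(r',j)$.
\end{proof}

\begin{lem}\label{lem:L}
Let $d\ge2$ and $1\le t\le\min\{r,k-1\}$ be integers, and let $k\le2^{\ell-rd}$. Then
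\[ f(\ell,k)\ge\min\Big\{2^{d-5},\ \Big(\frac{r(k-1)}{4t^2}\Big)^t\Big\}. \]
\end{lem}
\begin{proof}
Let $G_r(k)=\sum_{t\ge0}4^{-t}\binom rt\binom{k-1}t$.
It is nondecreasing in $k$ and satisfies $G_0(k)=G_r(1)=1$ and
\[ G_r(k)=G_{r-1}(k)+\tfrac14\sum_{j=1}^{k-1}G_{r-1}(j). \]
As $\binom at\ge(a/t)^t$, it suffices to show that $f(\ell,k)\ge\min\{2^{d-5},G_r(k)\}$ whenever $1\le k\le2^{\ell-rd}$.
This is clear for $r=0$ and for $k=1$. Otherwise Theorem~\ref{thm:low} with $j=0$ and $q=k-1$ gives
\[ f(\ell,k)\ge f(\ell-d,k)+\min\Big\{\tfrac14\sum_{j=1}^{k-1}f(\ell-d,j),\ 2^{d-5}\Big\}. \]
We use induction on $r$. If $G_{r-1}(k)\ge2^{d-5}$, the first term suffices.
If not, then $f(\ell-d,j)\ge G_{r-1}(j)$ for all $1\le j\le k$, and the recurrence for $G_r$ applies.
\end{proof}

\begin{thm}[The whole range]\label{thm:all}
There are constants $c,C>0$ such that for all sufficiently large $n$ and all $1\le k\le n/2$,
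\[ n\cdot2^{c\Lambda(n,k)}\le\rpn(B_{n,k})\le n\cdot2^{C\Lambda(n,k)}. \]
\end{thm}
\begin{proof}
For $k>2^{\sqrt\ell}$ this follows from Theorem~\ref{thm:many}.
In all ranges $\Lambda=\Omega(\log\ell)$, so constant factors in the length do not matter.
Adjacent formulas for $\Lambda$ agree up to a constant factor where their ranges meet, and so rounding $n$ to a power of two changes $\Lambda$ by at most a constant factor.
By monotonicity we may thus assume that $\ell$ is a large integer.
In each remaining range we show $\log s(\ell,k)=O(\Lambda)$ and $\log f(\ell,k)=\Omega(\Lambda)$.
Lemma~\ref{lem:U} is always used with $r=\lceil\ell/d\rceil$.

\medskip
\emph{Range 1: $k\le\sqrt\ell$.} Let $x=\ell/k^2\ge1$, so that $\Lambda=k\log(2x)$.

Use Lemma~\ref{lem:U} with $d=k$ and $\rho=2k^{1/4}$.
Its first two terms are at most $k\log(1+4x)$ and $k\log e$.
We have $\log(\rho k)\le5\log\rho$ and $H=O(\log\ell)=O(\log(2k)\log(2x))$.
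So the third term is $O(k+k^{1/4}\log^2(2k)\log(2x))=O(\Lambda)$.

The lower bound for $k=1$ is Lemma~\ref{lem:base}.
For $k\ge2$ use Lemma~\ref{lem:L} with $d=\lfloor\Lambda/64\rfloor$, $r=\lfloor\ell/(2d)\rfloor$ and $t=k-1$.
Here $r\ge16\ell/\Lambda$, and so $r/(4t)\ge4x/\log(2x)\ge\sqrt{2x}$.
Hence $\log f(\ell,k)\ge\min\{d-5,\frac{k-1}2\log(2x)\}=\Omega(\Lambda)$.

\medskip
\emph{Range 2: $\sqrt\ell<k\le\ell$.} Let $y=k^2/\ell>1$, so that $\Lambda=\sqrt{\ell\log(2y)}$.

Use Lemma~\ref{lem:U} with $d=\lceil\Lambda\rceil$ and $\rho=2k^{1/4}$.
Then $r=\Theta(\sqrt{\ell/\log(2y)})$ and $k/r=O(y)$.
The three terms are $O(r)$, $O(r\log(2y))$ and $O(\ell^{1/4}\log^2\ell+d)$. Each is $O(\Lambda)$.

Use Lemma~\ref{lem:L} with $d=\lfloor\Lambda\rfloor$ and $r=t=\lfloor\frac1{16}\sqrt{\ell/\log(2y)}\rfloor$.
Then $rd\le\ell/16$ and $(k-1)/(4t)\ge2\sqrt y$.
Hence $\log f(\ell,k)\ge\min\{d-5,\frac t2\log(4y)\}=\Omega(\Lambda)$.

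\medskip
\emph{Range 3: $\ell<k\le2^{\sqrt\ell}$.} Let $z=2\ell/\kappa^2\ge2$ and $d=\lceil\sqrt{\ell\log z}\rceil$. Note that
\[ \Lambda=\kappa\sqrt{\ell/\log z}=\kappa^2\sqrt{z/(2\log z)}\le\ell. \]

Use Lemma~\ref{lem:U} with $\rho=2z^{1/4}$. The first two terms are $O(r\kappa)=O(\Lambda)$.
Both $H$ and $\log(\rho k)$ are $O(\kappa)$, so the third term is $O(z^{1/4}\kappa^2+d\kappa/\log z)=O(\Lambda)$.

For the lower bound let $\sigma=8\sqrt z$, which is at most $\sqrt k$ for large $\ell$.
We show by induction on $\ell'$ that for all integers $\ell/4\le\ell'\le\ell$ and $1\le k'\le k$,
\[ \log f(\ell',k')\ge\Phi(\ell',k'):=\frac\Lambda{16}\min\Big\{\frac{\ell'}\ell-\frac12,\ \frac{\log k'}\kappa-\frac34\Big\}. \]
This suffices, as $\Phi(\ell,k)=\Lambda/64$.
Since $f\ge1$, we may assume $\ell'>\ell/2$ and $k'>k^{3/4}$.
Then $\ell'-d\ge\ell/4\ge\kappa$, and Theorem~\ref{thm:low} applies with
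\[ q=j=\lfloor k'/\sigma\rfloor\ge k'/(2\sigma)\ge k^{1/4}/2. \]
We check that both terms of its minimum are at least $2^{\Phi(\ell',k')}$.

In the first term, every $k''=k'-2j-i$ satisfies $k''\geq(1-3/\sigma)k'$, and so $\log k''\ge\log k'-6/\sigma$. Therefore
\[ \Phi(\ell',k')-\Phi(\ell'-d,k'')\le\frac\Lambda{16}\max\Big\{\frac d\ell,\frac6{\sigma\kappa}\Big\}\le\frac\kappa8\le\log\frac q4. \]
For the second term we use $\log(2\sigma)\le5\log z$ and obtain
\[ \Phi(\ell',k')-\Phi(\ell'-2,j)\le\frac\Lambda{16}\max\Big\{\frac2\ell,\frac{\log(2\sigma)}\kappa\Big\}\le\frac{5d}{16}\le d-5. \]
This completes the induction.
\end{proof}

\subsection{Threshold and Dyck languages}

Let $T_{n,k}=\{w\in\{0,1\}^n:|w|_1\ge k\}$.
Let $D_{2n}$ consist of the words in $B_{2n,n}$ in which no prefix has more ones than zeros.

\begin{cor}
Theorems~\ref{thm:const}, \ref{thm:many} and \ref{thm:all} also hold for $T_{n,k}$. Moreover,
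\[ n^{(\log n)/2-O(\log\log n)}\le\rpn(D_{2n})\le n^{(\log n)/2+O(1)}. \]
\end{cor}
\begin{proof}
The inequality $\rpn(T_{n,k})\ge\rpn(B_{n,k})$ is shown in the proof of \cite[Cor.~8.2]{CS}.
Replacing every $0$ by $(0+1)$ gives $\rpn(T_{n,k})\le3\,\rpn(B_{n,k})$.

Let $N=\lfloor n/2\rfloor$. Then $0^{n-N}B_{2N,N}1^{n-N}\subseteq D_{2n}$, so Lemma~\ref{lem:restr} and Theorem~\ref{thm:many}(a) give the lower bound.
For the upper bound, describe the factors of length $t$ between two given nesting heights by halving.
There are at most $t$ possible heights in the middle, so each step multiplies the size by at most $2t$.
The product of these factors is $n^{(\log n)/2+O(1)}$.
\end{proof}

\section{Conversion of automata}\label{sec:conv}

The standard conversion halves a path about $\log m$ times and guesses one of $m$ states each time.
We save in two ways.
A path with many edges meets a small random set of states, as in the transitive closure algorithm of Ullman and Yannakakis \cite{UY}, so fewer guesses are needed.
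In addition, we arrange the cuts so that the range of possible states shrinks along with the path.

We need the following result of Gilbert and Moore \cite{GM}.
For positive reals $p_1,\dots,p_r$ with sum $1$, there is a binary tree with $r$ leaves whose $j$-th leaf from the left has depth at most $\log(1/p_j)+2$ for every $j$.
We may assume that every inner node has two children.

\begin{thm}[Conversion]\label{thm:conv}
Let $L\subseteq\Sigma^*$ be a finite language accepted by an NFA with $m\ge2$ states. Then
\[ \rpn(L)\le|\Sigma|\cdot m^{(\log m)/4+O(\sqrt{\log m})}. \]
\end{thm}
\begin{proof}
After removing useless states the automaton is acyclic.
So we can number the states such that every transition leads to a larger state.
Consider the graph on $[m]$ with all edges $(s,t)$, $s<t$, and regard its edges as letters.
Let $a=\log m$. It suffices to describe the set of all paths from $s$ to $t$, for each $s<t$, by an expression of size $2^{a^2/4+O(a^{3/2})}$.
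Indeed, we can then replace each edge by the union of the letters on its transitions, take the union over all pairs of an initial and a final state, and add $\varepsilon$ if necessary.

Put $g=\lceil\sqrt a\rceil$, $K=2^g$, $I=\lceil a/g\rceil$ and $c=\lceil2a\rceil+1$. Note that $K^I\ge m$.

\emph{Random sets of states.}
For $0\le i<I$, cover $[m]$ by consecutive blocks of $K^i$ integers.
Draw $c$ elements from each block, uniformly and independently, and let $H_i$ be the set of elements drawn.
If $t-s\le N$, then the number of elements of $H_i$ between $s$ and $t$ is at most
\[ q_i(N)=c\,(N/K^i+2). \]
Call a path \emph{good} if, for every $i$, any $K^i$ consecutive vertices of the path include an element of $H_i$. Subpaths of good paths are good.

A set of $K^i$ vertices, with $n_j$ of them in the $j$-th block, misses $H_i$ with probability $\prod_j(1-n_j/K^i)^c\le e^{-c}\le1/(2m^2)$.
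A path has at most $Im\le m^2$ such sets to check, so it is good with probability at least $1/2$.
There are fewer than $2^m$ paths.
Hence there are $m$ outcomes of the experiment such that every path is good for one of them.
At the cost of a factor $m$ we may therefore fix the sets $H_i$ and cover only the good paths.

\emph{The construction.}
For $0\le i\le I$ we construct expressions $R_i(s,t)$ that describe only paths from $s$ to $t$, including all good ones with at most $K^i$ edges.
Let $E_i(N)$ be their maximum size over all $s<t$ with $t-s\le N$, and let $E_i(N)=0$ for $N<1$.
The expression $R_0(s,t)$ is the edge $(s,t)$.

To define $R_{i+1}(s,t)$, let $N_0=t-s$.
For $s\le s'<t'\le t$ and $0\le u\le g+4$, let $Q_u(s',t')$ be the union of
\begin{itemize}
\item $R_i(s',t')$, if $t'-s'\le8N_0/2^u$, and
\item $Q_{u+1}(s',p)\,Q_{u+1}(p,t')$ for all $p\in H_i$ with $s'<p<t'$, if $u<g+4$.
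\end{itemize}
Put $R_{i+1}(s,t)=Q_0(s,t)$.

Consider a good path from $s$ to $t$ with at most $K^{i+1}$ edges. We cut it greedily.
From the current vertex go to $t$ if $t$ is among the next $K^i$ vertices, and otherwise go to the last of these that lies in $H_i$.
Each piece has at most $K^i$ edges, and two consecutive pieces have more than $K^i$ edges together.
So there are $r\le2K$ pieces.

Let $\delta_j$ be the difference between the endpoints of the $j$-th piece.
Take the Gilbert--Moore tree for $p_j=(\delta_j/N_0+1/r)/2$.
The depth $u$ of its $j$-th leaf satisfies $u\le g+4$ and $\delta_j\le8N_0/2^u$.
Concatenating the pieces along this tree shows that $Q_0(s,t)$ describes the path.

\emph{The size.}
By construction,
\[ E_{i+1}(N)\le\sum_{u=0}^{g+4}(2q_i(N))^u\,E_i\big(\min\{N,8N/2^u\}\big)
\le(g+5)\max_{v\in\{0,\dots,g\}}(2q_i(N))^{v+4}E_i(N/2^v), \]
where the term for $u$ is bounded using $v=\min\{\max\{u-3,0\},g\}$.
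Unrolling this from $E_I(m)$ gives numbers $v_0,\dots,v_{I-1}\in\{0,\dots,g\}$ with
\[ E_I(m)\le(g+5)^I\prod_{i=0}^{I-1}(2q_i(N^{(i)}))^{v_i+4},\qquad\text{where }\log N^{(i)}=a-\sum_{j>i}v_j. \]
Let $V=\sum_jv_j$, so that $V\le Ig\le a+g$.
Since $\sum_{j\le i}v_j\le(i+1)g$, we have $\log(N^{(i)}/K^i)\le a-V+g$ for every $i$.
Thus $2q_i(N^{(i)})\le6c\cdot2^{a-V+g}$, and
\begin{align*}
\log E_I(m)&\le I\log(g+5)+(V+4I)\big(a-V+g+\log(6c)\big)\\
&\le I\log(g+5)+\tfrac14\big(a+4I+g+\log(6c)\big)^2=\tfrac14a^2+O(a^{3/2}).
\end{align*}
Every path has at most $K^I$ edges, so $R_I(s,t)$ covers all good paths from $s$ to $t$.
\end{proof}

By \cite[Cor.~7.2]{CS}, there are finite binary languages with DFAs of $m$ states that require expressions of length $m^{(\log m)/4-O(\log\log m)}$. This gives the following.

\begin{cor}
For finite languages over a fixed alphabet with at least two letters, the worst-case length of a shortest expression for a DFA or an NFA with $m$ states is $m^{(1/4+o(1))\log m}$.
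\end{cor}

\section{Conclusion}\label{sec:conc}

We determined the expression length of $B_{n,k}$ up to a constant factor for constant $k$, and the logarithm of $\rpn(B_{n,k})/n$ up to a constant factor for all $k$.
For large $k$, and for the conversion of automata that accept finite languages, we found the leading constant in the exponent.

\subsection{Open problems}

The constants $c$ and $C$ in Theorem~\ref{thm:all} do not match.

\begin{problem}
Determine $\log(\rpn(B_{n,k})/n)$ up to a factor $1+o(1)$ for growing $k=2^{O(\sqrt{\log n})}$.
\end{problem}

The lower-order terms in the exponent of the conversion bounds also differ.

\begin{problem}
Can the term $O(\sqrt{\log m})$ in Theorem~\ref{thm:conv} be replaced by $O(\log\log m)$, or by $O(1)$?
\end{problem}

Finally, consider the shuffle of two finite languages with expressions of length $O(n)$.
The product automaton and Theorem~\ref{thm:conv} give length $n^{(1+o(1))\log n}$.
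The shuffle of $0^n$ and $1^n$, used in \cite{CS}, requires length $n^{(1/2-o(1))\log n}$ by Theorem~\ref{thm:many}.

\begin{problem}
Determine the leading constant in the blow-up of shuffle for finite languages.
\end{problem}

\end{document}
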